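# False-Name Manipulations in Weighted Voting Games: Exact Bounds and Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

A player in a weighted voting game may change his power by dividing his weight among several identities. Aziz, Bachrach, Elkind, and Paterson bounded the effect of two-way splits and proved that detecting a beneficial split is NP-hard. We strengthen both results.

For the Banzhaf index, we determine the worst loss from a two-way split exactly, for every number $n$ of players. It is a factor of about $\sqrt{n/(2\pi)}$, whereas the earlier guarantee was $n$. We then show that detecting a beneficial two-way split is $\mathrm{NP}^{\mathrm{PP}}$-complete for the Shapley–Shubik and Banzhaf indices. With three identities the same holds for the probabilistic Banzhaf index, which proves a conjecture of Rey and Rothe.

Finally, for the first two indices we show that the problem is strongly NP-hard when the number of identities is unlimited, answering a question of Aziz et al. We also find the optimal bound on the Banzhaf gain from $k$ identities.

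## 1. Introduction

Weighted voting describes decisions that need a prescribed amount of support from participants of unequal size. When the proceeds of such decisions are shared according to a power index, a participant may profit from appearing under several names. A designer would like to know how far this can move the payoffs, and how hard it is to do profitably.

Aziz, Bachrach, Elkind, and Paterson (2011) studied both questions for the Shapley–Shubik index and the (normalized) Banzhaf index. Three of their four bounds on two-way splits are tight, at least asymptotically. The fourth, on the Banzhaf loss, leaves a gap between $\sqrt n$ and $n$. Their NP-hardness theorems leave open both the exact complexity and the case of small weights with many identities.

We prove the following.

- A two-way split divides a player's Banzhaf payoff by at most
$$1+\frac{n-1}{2^{n-1}}\binom{n-2}{\lfloor (n-2)/2\rfloor}\sim\sqrt{\frac n{2\pi}},$$
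and this factor is attained for every $n\ge2$ (Theorem 5).

- For both indices, detecting a beneficial split into at most $c$ identities is $\mathrm{NP}^{\mathrm{PP}}$-complete for every $c\geq2$. Hardness persists with no limit on the number of identities (Theorem 7). For the probabilistic Banzhaf index, completeness holds for every $c\ge3$ (Theorem 8).

- For both indices, the problem with unary weights and no limit on identities is NP-complete (Theorem 11). Hence it has no pseudopolynomial algorithm unless P = NP.

- With $k$ identities, the supremum of the Banzhaf gain factor is $k\binom{k-1}{\lfloor (k-1)/2\rfloor}$ (Theorem 13).

### 1.1 Related Work

The paper of Aziz et al. (2011) extends those of Bachrach and Elkind (2008) and Aziz and Paterson (2009). Its Theorem 8 bounds the Banzhaf loss by $n$, and its Example 9 loses a factor of about $\sqrt{n/(2\pi)}$. Our extremal game is essentially that example. Our contribution is the proof that no game is worse.

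The strongest earlier hardness results that we know are due to Rey and Rothe (2014), who build on Faliszewski and Hemaspaandra (2009). For the Shapley–Shubik and probabilistic Banzhaf indices, they show that beneficial splitting is PP-hard and lies in $\mathrm{NP}^{\mathrm{PP}}$, and that beneficial merging is PP-complete. They conjecture $\mathrm{NP}^{\mathrm{PP}}$-completeness of splitting for the probabilistic Banzhaf index when the number of identities is part of the input (Section 3.1 of their preprint). Their results do not cover the normalized index. Kaczmarek and Rothe (2024, 2025) prove $\mathrm{NP}^{\mathrm{PP}}$-completeness for different problems, in which players are added or deleted.

Lasisi and Allan (2017) give bounds for splits into more than two identities. We have not been able to compare their constants with ours, so in Section 8 we claim no priority for the inequalities; the emphasis there is on the matching constructions. Gafni, Lavi, and Tennenholtz (2021) compare power with proportional weight under general splits.

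## 2. Preliminaries and Notation

### 2.1 Weighted Voting Games and Power Indices

A game $G=[q;w_1,\dots,w_n]$ has $n\geq 2$ players with positive weights and a quota $0<q\le\sum_iw_i$. A coalition $S$ wins if $w(S)\ge q$. Player $i\notin S$ is *pivotal* for $S$ if $S$ loses and $S\cup\{i\}$ wins. We then call $S$ a *swing* of $i$, and we write $\eta_i$ for the number of his swings.

The *Banzhaf index* is $\beta_i=\eta_i/\sum_j\eta_j$, and the *probabilistic Banzhaf index* is $\eta_i/2^{n-1}$. The *Shapley–Shubik index* $\varphi_i$ is the sum, over the swings $S$ of $i$, of
$$\frac{|S|!\,(n-1-|S|)!}{n!}=\int_0^1p^{|S|}(1-p)^{n-1-|S|}\,dp$$
(Owen, 1972). "Both indices" always means $\varphi$ and $\beta$.

### 2.2 Counting Swings

The facts in this subsection are classical (see Dubey & Shapley, 1979). Two subsets of $[j]=\{1,\dots,j\}$ form an *edge* if they differ in one element. For a family $\mathcal U$ of subsets, let $\partial\mathcal U$ be the number of edges with exactly one end in $\mathcal U$. If $\mathcal U$ is closed upwards, then
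$$\partial\mathcal U=\sum_{T\in\mathcal U}(2|T|-j).\tag{1}$$
To see this, let each edge give $+1$ to its upper end and $-1$ to its lower end.

If $\mathcal U$ contains exactly one of $\emptyset$ and $[j]$, then $\partial\mathcal U\ge j$. Indeed, the $j$ cyclic shifts of the order $1,\dots,j$ give edge-disjoint paths from $\emptyset$ to $[j]$. We call this the *path bound*.

Put
$$\mu_j=2^{-j}\sum_{T\subseteq[j]}\bigl|2|T|-j\bigr|=\frac{j}{2^{j-1}}\binom{j-1}{\lfloor(j-1)/2\rfloor}.$$
This sequence is nondecreasing, with $1\le\mu_j\le\sqrt j$ and $\mu_j\sim\sqrt{2j/\pi}$. For odd $j\geq3$ we have $\mu_{j-1}=(1-1/j)\mu_j$.

### 2.3 Splits

The manipulator is player $n$, with weight $W$. There are $m=n-1$ other players. A *split* is a vector $a=(a_1,\dots,a_k)$ of positive weights with sum $W$. Its *payoff* is the total index of the $k$ identities in the new game, denoted by $\Phi(a)$ for $\varphi$ and by $B(a)$ for $\beta$. A split is *beneficial* if its payoff strictly exceeds the manipulator's original index.

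A coalition $S\subseteq[m]$ has *deficit* $d(S)=q-w(S)$ and *imbalance* $X(S)=2|S|-m$. It is *open* if $0<d(S)\le W$. Let $\mathcal P$ be the family of open coalitions, and set
$$A=\eta_n=|\mathcal P|,\qquad H=\sum_{i\le m}\eta_i.$$

Let a random set $T\subseteq[k]$ contain each identity independently with probability $p$. Define
$$h_d(p)=\Pr[a(T)\ge d],\qquad I_d=h_d'(1/2).$$
By the chain rule, $h_d'(p)$ is the sum of the $k$ probabilities that an identity is pivotal for the threshold $d$. Thus $0\le h_d'\le k$ and $I_d=2^{1-k}\partial\{T:a(T)\ge d\}$. By (1) and the path bound,
$$k2^{1-k}\le I_d\le\mu_k\qquad(0<d\le W).\tag{2}$$
Also $h_W(p)=p^k$. For integer splits and any function $f$ with $f(0)=0$, telescoping and complementation give
$$\sum_{d=1}^W\bigl(f(d)-f(d-1)\bigr)h_d(p)=\mathbb E f(a(T)),\qquad h_{W+1-d}(p)=1-h_d(1-p).\tag{3}$$
In particular, $\sum_{d=1}^Wh_d(p)=pW$.

**Lemma 1.** *Define*
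$$A(a)=\sum_{S\in\mathcal P}I_{d(S)},\qquad H(a)=H+\sum_{S\in\mathcal P}X(S)\bigl(2h_{d(S)}(1/2)-1\bigr).$$
*After the split, the identities have $2^{k-1}A(a)$ swings in total, and the other players have $2^{k-1}H(a)$. Moreover,*
$$B(a)=\frac{A(a)}{A(a)+H(a)},\qquad \Phi(a)=\sum_{S\in\mathcal P}\int_0^1p^{|S|}(1-p)^{m-|S|}h'_{d(S)}(p)\,dp.$$

*Proof.* Grouping the swings of the identities by their intersection $S$ with $[m]$ gives the first count and the formula for $\Phi$. For the other players, fix the set of identities present and apply (1). Summing over these sets gives
$$2^k\sum_{S\subseteq[m]}X(S)h_{d(S)}(1/2)$$
swings. The original game is the case $k=1$, in which $h_{d(S)}(1/2)=1/2$ for open $S$. For all other $S$, this value does not depend on the split. Dividing by $2^{k-1}$ and subtracting the case $k=1$ gives the second count, and the formula for $B$ follows. □

Thus a split is beneficial for the Banzhaf index if and only if $A(a)H>AH(a)$. It is beneficial for the probabilistic Banzhaf index if and only if $A(a)>A$.

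Consider a two-way split with $a_1\le a_2$. For open $S$, let $\varepsilon(S)$ be $1$ if $d(S)\le a_1$, $-1$ if $d(S)>a_2$, and $0$ otherwise. Then $h_{d(S)}(p)=p+\varepsilon(S)p(1-p)$, so Lemma 1 gives
$$A(a)=A,\qquad H(a)=H+\frac12\sum_{S\in\mathcal P}\varepsilon(S)X(S),\tag{4}$$
$$\Phi(a)=\varphi_n-\sum_{S\in\mathcal P}\varepsilon(S)X(S)\frac{|S|!\,(m-|S|)!}{(m+2)!}.\tag{5}$$
The identity $A(a)=A$ appears in Aziz et al. (2011).

## 3. Weight-Splitting: Examples

The first example adapts Example 9 of Aziz et al. to all $n$.

**Example 2. [A costly split]** In the game $[m+\lceil m/2\rceil;1,\dots,1,2m]$ every $S\subseteq[m]$ is open, so $A=2^m$, $H=0$ and $\beta_n=1$. For $a=(m,m)$ we have $\varepsilon(S)X(S)=|X(S)|$. By (4), $B(a)=1/(1+\mu_m/2)$.

The second shows how a coalition can deter a third identity without affecting two-way splits. We will exploit this in Section 5.

**Example 3. [Deterring a third identity]** In $[7;4,8,3]$ the only open coalition is $\{1\}$, with deficit $W=3$ and imbalance $0$. Every two-way split preserves $\varphi_3=1/6$ and $\beta_3=1/5$. The split $(1,1,1)$ lowers these payoffs to $3/20$ and $3/19$.

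## 4. Splitting: Bounds of Manipulation

By (4), a large loss requires open coalitions of large imbalance. The next lemma shows that a family whose absolute imbalance is above average must have a correspondingly large boundary.

**Lemma 4.** *Every family $\mathcal P$ of subsets of $[m]$ satisfies*
$$\sum_{S\in\mathcal P}|X(S)|\le\mu_m|\mathcal P|+\partial\mathcal P.$$

*Proof.* Let $g(S)=|X(S)|-\mu_m$, so that $g$ sums to zero over all subsets. For $0\le j<m$, there are $e_j=(m-j)\binom mj=(j+1)\binom m{j+1}$ edges between sets of sizes $j$ and $j+1$. Put
$$c_j=\frac1{e_j}\sum_{|S|>j}g(S),\qquad c_{-1}=c_m=0.$$

We claim that $|c_j|\le1$. Suppose first that $j\ge(m-1)/2$. Then $X(S)>0$ whenever $|S|>j$, and (1) gives $\sum_{|S|>j}|X(S)|=e_j$. Hence $c_j\le1$. By symmetry, the mean of $|X|$ over these sets equals its mean conditional on $|X|\ge2j+2-m$, which is at least $\mu_m$. Hence $c_j\ge0$. For the remaining $j$, complementation gives $c_j=-c_{m-1-j}$. This proves the claim.

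Subtracting consecutive sums in the definition of $c_j$ shows that
$$g(S)=jc_{j-1}-(m-j)c_j\qquad\text{when }|S|=j.$$
Let each edge between sizes $j$ and $j+1$ give $c_j$ to its upper end and $-c_j$ to its lower end. Then each set $S$ receives $g(S)$ in total. When we sum over $\mathcal P$, the edges inside $\mathcal P$ cancel and each boundary edge contributes at most $1$. □

**Theorem 5.** *For every $n$-player game and every two-way split $a$ of player $n$,*
$$B(a)\ \ge\ \frac{2\beta_n}{3+(\mu_{n-1}-1)\beta_n}\ \ge\ \frac{\beta_n}{1+\mu_{n-1}/2}.$$
*For every $n\ge2$, both inequalities are equalities for some game with $\beta_n>0$ and some split.*

*Proof.* The family $\mathcal P$ is the difference of $\{S:d(S)\le W\}$ and $\{S:d(S)\le0\}$. The boundary edges of these two families correspond to the swings of the other players with and without player $n$, respectively. Therefore $\partial\mathcal P\le H$. By (4) and Lemma 4,
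$$A+H(a)\le A+H+\frac{\mu_mA+H}2=(A+H)\,\frac{3+(\mu_m-1)\beta_n}2.$$
Since $B(a)=A/(A+H(a))$, the first inequality follows. The second uses $\mu_m\ge1$ and $\beta_n\le1$. Example 2 attains both. □

The first inequality also shows that only powerful players risk a large loss. If $\beta_n=o(n^{-1/2})$, the loss factor is at most $3/2+o(1)$.

## 5. Complexity of Finding a Beneficial Split

In Sections 5–7 all weights, including those of the identities, are integers. In particular, $k\le W$. Numbers are in binary unless stated otherwise, and reductions are polynomial-time many-one.

**Name**: Beneficial-SS-Split (respectively, Beneficial-BI-Split)
**Instance**: A game $G=[q;w_1,\dots,w_n]$.
**Question**: Does player $n$ have a beneficial split for the Shapley–Shubik (respectively, Banzhaf) index?

In the version *with cap $c$*, at most $c$ identities are allowed, and $c$ is either fixed or given in unary. Rey and Rothe prescribe the number of identities but permit zero weights, which is equivalent to a cap.

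We reduce from the following problem, which is $\mathrm{NP}^{\mathrm{PP}}$-complete (Littman, Goldsmith, & Mundhenk, 1998). We identify bit strings with integers.

**Name**: E-MajSat
**Instance**: A Boolean formula $\psi(x,y)$, where $0\le x<2^r$ and $0\le y<2^\ell$.
**Question**: Is there an $x$ with $\operatorname{gap}(x)>0$, where $\operatorname{gap}(x)=|\{y:\psi(x,y)=1\}|-|\{y:\psi(x,y)=0\}|$?

We first show that a circuit can prescribe the open coalitions at exponentially many deficits at once. The proof adapts the usual digit encoding for Subset Sum (Karp, 1972).

**Lemma 6.** *Suppose we are given $W$ and a Boolean circuit with inputs $(d,u_1,u_2,z)$, where $d,z$ are binary numbers and $u_1,u_2$ are bits. Suppose it accepts some input, and accepts only inputs with $1\le d\le W$. In polynomial time we can construct a game with $w_n=W$ and $m\geq2$ even, whose open coalitions correspond bijectively to the accepted inputs. The coalition for $(d,u_1,u_2,z)$ has deficit $d$ and imbalance $2(u_1+u_2-1)$.*

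*Proof.* We may assume that all gates are NAND gates and that $d$ has $b$ bits, with $2^b>W$. We build a system of equations in $0/1$ variables, starting with a variable for each input bit and each gate.

1. For each gate $g$ with inputs $v,v'$, add a new variable $t$ and the equation $v+v'+2g+t=3$. This forces the correct value of $g$ and determines $t$.
2. Add an equation setting the output to $1$.
3. For each of the $V$ variables $v$ introduced so far, add a variable $\bar v$ and the equation $v+\bar v=1$.
4. For $i=1,2$, add a variable $u_i'$ and the equation $\bar u_i+u_i'=1$.

There are $m=2V+2$ variables. Solutions correspond bijectively to accepted inputs, and a solution has $V+u_1+u_2$ ones.

Multiply the $j$-th equation by $6^j$ and add the results to obtain $\sum_ve_vv=e$, where every $e_v\geq1$. Each side of each original equation is at most $5$. No carries occur, so this single equation is equivalent to the system.

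Let $L=2^{b+1}$ and $q=Le$. Create a player for each variable $v$. His weight is $Le_v-2^i$ if $v$ is bit $i$ of $d$ (for $0\le i<b$), and $Le_v$ otherwise. All weights are positive. A coalition $S$ whose $d$-bits encode $d$ has deficit
$$L\Bigl(e-\sum_{v\in S}e_v\Bigr)+d.$$
If $S$ is not a solution, this is negative or at least $L>W$. If $S$ is a solution, it equals $d\in[W]$. Finally, an open coalition exists, so the grand coalition wins. □

**Theorem 7.** Beneficial-SS-Split *and* Beneficial-BI-Split *are $\mathrm{NP}^{\mathrm{PP}}$-hard. With any cap $c\ge2$, they are $\mathrm{NP}^{\mathrm{PP}}$-complete.*

*Proof.* With a cap, we can guess a split and compute the indices using a #P oracle. Since $\mathrm P^{\#\mathrm P}=\mathrm P^{\mathrm{PP}}$, this proves membership.

For hardness, we construct one game that serves for both indices. It will have a beneficial two-way split if $\psi$ is a "yes"-instance, and no beneficial split of any size otherwise. Set
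$$W=2^{r+2},\qquad Z=2^{r+\ell+1},\qquad Q=32WZ.$$
Apply Lemma 6 to a circuit accepting exactly the following inputs, where $0\le x<2^r$:

- $d=2x+1$, $z<2^\ell$, and $u_1=u_2=1-\psi(x,z)$;
- $d=2x+2$, $z<2^\ell$, and $u_1=u_2=\psi(x,z)$;
- $d=W$, $z<Q$, $u_1=1$, and $u_2=0$.

Write $m=2s$. The first two groups give $Z$ *signal* coalitions, each of size $s\pm1$ and deficit at most $W/2$. Their imbalances sum to $-2\operatorname{gap}(x)$ at deficit $2x+1$, and to $2\operatorname{gap}(x)$ at deficit $2x+2$. The third group gives $Q$ *anchor* coalitions of size $s$ and deficit $W$, as in Example 3.

*Two identities.* Let $a_1\le W/2\le a_2$. Anchors have imbalance zero, and no signal has deficit above $a_2$. Hence
$$\sum_{S\in\mathcal P}\varepsilon(S)X(S)=\begin{cases}-2\operatorname{gap}(x)&\text{if }a_1=2x+1,\\0&\text{if $a_1$ is even.}\end{cases}$$
The factorial coefficient in (5) is the same for all signals. By (4) and (5), for either index the split is beneficial exactly when $a_1=2x+1$ and $\operatorname{gap}(x)>0$.

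*At least three identities, Banzhaf index.* An anchor contributes $k2^{1-k}\le3/4$ to $A(a)$, and a signal contributes at most $k\le W$. So
$$A(a)\le\tfrac34Q+WZ\le\tfrac{25}{32}A.$$
An anchor is nonempty, and together with player $n$ it has weight exactly $q$. Removing any of its members therefore gives a swing of that member, so $H\ge Q$. By Lemma 1, $H(a)\ge H-2Z\ge\frac{15}{16}H$. Thus $A(a)H<AH(a)$, and the split is harmful.

*At least three identities, Shapley–Shubik index.* Let $\omega=(s!)^2/(2s+1)!$, so that $\varphi_n\ge Q\omega$. An anchor contributes $\omega b_k$ to $\Phi(a)$, where
$$b_k=\frac k\omega\int_0^1p^{s+k-1}(1-p)^s\,dp.$$
We have
$$b_3=\frac{3(s+2)}{4s+6}\le\frac9{10},\qquad \frac{b_{k+1}}{b_k}=\frac{(k+1)(s+k)}{k(2s+k+1)}\le1.$$
Since $h_d'\le W$, a signal contributes at most $W\omega(s+1)/s\le2W\omega$. Hence
$$\Phi(a)\le\omega\bigl(\tfrac9{10}Q+2WZ\bigr)<Q\omega\le\varphi_n,$$
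and the split is again harmful. □

For the probabilistic Banzhaf index, (4) shows that two-way splits are always neutral. Three identities already suffice for completeness.

**Theorem 8.** *For the probabilistic Banzhaf index, deciding whether a beneficial split exists is $\mathrm{NP}^{\mathrm{PP}}$-complete with any cap $c\ge3$.*

*Proof.* Membership follows as before. Given $\psi$, set $Y=2^r$, $W=20Y$ and $P=c2^{c+\ell}$. Define $D(t)=P$ for $1\le t\le5Y$, define $D(5Y+1+x)=-\operatorname{gap}(x)$ for $0\le x<Y$, and let $D$ be zero elsewhere.

Each of $P+D(d)$ and $P-D(d-1)$ is either an explicit nonnegative integer or has the form
$$(P-2^\ell)+2\,|\{y:\psi(x,y)=b\}|,$$
where $x$ and the bit $b$ are easily computed from $d$. Using disjoint ranges of $z$ for the summands, a polynomial-size circuit can therefore accept exactly $2P+D(d)-D(d-1)$ inputs for each $d\in[W]$. Apply Lemma 6. Then $A=2PW$, and differentiating (3) at $p=1/2$ gives
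$$A(a)=A-2^{1-k}\Lambda,\qquad\text{where }\Lambda=\sum_{T\subseteq[k]}(k-2|T|)D(a(T)).$$

Suppose that $\operatorname{gap}(x)>0$. For the split $(5Y+1+x,\,7Y,\,8Y-1-x)$, only $T=\{1\}$ contributes to $\Lambda$. Thus $\Lambda=-\operatorname{gap}(x)<0$, and the split is beneficial.

Now suppose that no gap is positive, so that $D\ge0$. Consider a split with $3\le k\le c$. If all parts exceed $5Y$, then $k=3$ and only singletons contribute, so $\Lambda\ge0$.

Otherwise some $a_j\le5Y$. Let $\mathcal D=\{T:a(T)\le5Y\}$. Applying the path bound separately to the sets that contain $j$ and to those that do not gives $\partial\mathcal D\ge2(k-1)$. By (1) applied to the complement of $\mathcal D$,
$$\sum_{T\in\mathcal D\setminus\{\emptyset\}}(k-2|T|)=\partial\mathcal D-k\ge1.$$
Hence $\Lambda\ge P-k2^k2^\ell\ge0$, and the split is not beneficial. □

**Remark 9.** Without a cap, Theorem 7 asserts only hardness, since a split may have exponentially many parts. Also, the preprint of Rey and Rothe places the problem with a fixed number $c$ of identities in PP by enumerating $O(W^c)$ splits. This enumeration is not polynomial for binary weights, and their journal version states the PP bound for prescribed new weights. By Theorems 7 and 8, it cannot extend to freely chosen weights unless $\mathrm{PP}=\mathrm{NP}^{\mathrm{PP}}$.

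## 6. Computing Beneficial Splits

Aziz et al. (2011) give a pseudopolynomial algorithm for every fixed cap. In their Section 9 they ask whether one exists without a cap. To answer this, we first encode Clique as a question about splitting an integer.

**Lemma 10.** *Given a graph on $[\nu]$ and an even $\kappa$ with $2\le\kappa\le\nu$, put $K=\kappa+1$. In polynomial time we can construct an integer $W=\nu^{O(1)}$ with $W>K$, an integer $d^*\in[W]$, and a set $F\subseteq[W-1]$ with the following properties.*

*(i) If the graph has a $\kappa$-clique, some split of $W$ into $K$ parts has no subset sum in $F$ and satisfies $I_{d^*}=\mu_K$.*

*(ii) Otherwise, every split into at least $K$ parts has a part, or a sum of two parts, in $F$.*

*Proof.* We use a standard Sidon sequence, $b_v=2\nu v^2+v$. The sum $b_u+b_v$ determines $u+v$ by its residue modulo $2\nu$. It then determines $u^2+v^2$, and hence the multiset $\{u,v\}$. Set
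$$D=\kappa b_\nu+1,\quad L=3D,\quad W=KL+2D,\quad d^*=(K+1)L/2,\quad t_v=L+b_v.$$
Let $F=F_1\cup F_2$. Here $F_1=[L+D]\setminus\{t_1,\dots,t_\nu\}$, and $F_2$ consists of the sums $t_u+t_v$ with $u,v$ equal or nonadjacent. Note that $F_2\subseteq(2L,2L+D)$.

(i) Take the parts $t_v$ for $v$ in the clique, and one more part holding the remaining weight. That part lies in $(L+D,L+2D]$, so no part is in $F$. A sum of two clique parts exceeds $L+D$ and avoids $F_2$ by the Sidon property. Every other sum of at least two parts exceeds $2L+D$.

Any $j$ parts have a sum in $[jL,jL+2D]$. They therefore reach $d^*$ exactly when $j>K/2$, and (1) gives $I_{d^*}=\mu_K$.

(ii) Suppose a split into at least $K$ parts has no part and no sum of two parts in $F$. Each part then equals some $t_v$ or exceeds $L+D$. Two parts of the latter kind would make the total exceed $W$. So at least $\kappa$ parts have the form $t_v$. Their vertices are distinct and pairwise adjacent, so the graph has a $\kappa$-clique. □

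**Theorem 11.** *With weights in unary,* Beneficial-SS-Split *and* Beneficial-BI-Split *are NP-complete.*

*Proof.* A split has at most $W$ parts, and both indices can be computed in pseudopolynomial time (Matsui & Matsui, 2000). Hence both problems are in NP.

We reduce from Clique. By adding universal vertices, we may assume that $\kappa$ is even and exceeds a sufficiently large absolute constant. Apply Lemma 10. Let $f$ be the indicator function of $F$, and put
$$\Delta(d)=f(d)-f(d-1),\qquad \xi(p)=\Pr[a(T)\in F].$$
Then $\sum_{d=1}^W\Delta(d)=0$, and $\sum_{d=1}^W\Delta(d)h_d=\xi$ by (3).

Besides the manipulator, both constructions use two kinds of players. *Helpers* have weights that are multiples of $W$. We denote their total weight by $UW$ and set $q=2(U+1)W$. A *selector of type $(d,u)$*, where $d\in[W]$ and $0\le u\le U$, has weight $q-d-uW$. (Kaczmarek and Rothe, 2025, use heavy players in a similar way.)

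Any two selectors win, and a coalition without a selector has deficit above $W$. So the open coalitions are exactly those consisting of one selector, of some type $(d,u)$, and helpers of total weight $uW$. Such a coalition has deficit $d$. All numbers of players and all weights below are polynomial in $W$.

*Shapley–Shubik index.* Take $M=16W^2$ helpers of weight $W$ and two of weight $(M+1)W$. Take the following selectors:

- $1-\Delta(d)$ of type $(d,2)$, for each $d\in[W]$;
- two of type $(1,2M+2)$, and $2K-3$ of type $(W,2M+2)$.

A selector in the first group lies in $Q=\binom M2$ open coalitions, and a selector in the second group lies in one. Every open coalition has size $3$. Also $M\le m\le2M-2$.

Let $\omega=3!\,(m-3)!/(m+1)!$. In this part of the proof, expectations are over $p\in[0,1]$ with density $p^3(1-p)^{m-3}/\omega$. Thus
$$\mathbb Ep=\frac4{m+2},\qquad \mathbb Ep^2=\frac{20}{(m+2)(m+3)}.$$
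We have $\varphi_n/\omega=QW+2K-1$, and Lemma 1 gives
$$\Phi(a)/\omega=\mathbb E\bigl[Q(W-\xi'(p))+2k(1-p)^{k-1}+(2K-3)kp^{k-1}\bigr].$$
For $2\le k\le W$, the sum of the last two terms differs from $2k$ by at most $2W^2p$. Therefore
$$(\Phi(a)-\varphi_n)/\omega=2(k-K)+1+\delta-Q\,\mathbb E\xi'(p),\qquad|\delta|\le\tfrac12.\tag{6}$$

Now $\mathbb E\xi'(p)=\sum_{T:\,a(T)\in F}\gamma_{|T|}$, where only sizes $1\le t\le k-1$ occur, and
$$\gamma_t=\mathbb E\,\frac{d}{dp}\bigl[p^t(1-p)^{k-t}\bigr]=\frac{(t+2)!\,(m+k-t-4)!}{\omega\,(m+k)!}\,(tm-3k)>0.$$
Using $(1-p)^j\ge1-jp$, we also obtain
$$\gamma_1\ge\mathbb E[1-2kp]\ge\frac12,\qquad \gamma_2\ge\mathbb E[2p-3kp^2]\ge\frac4{m+2}.$$
Both are at least $2/M$.

If there is a clique, the split in Lemma 10(i) has $k=K$ and $\xi=0$, so (6) is positive. Suppose there is none. For $2\le k<K$, (6) is at most $-1/2$. For $k\ge K$, Lemma 10(ii) gives $Q\,\mathbb E\xi'(p)\ge M-1>2W$, so (6) is again negative.

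*Banzhaf index.* Set
$$J=\lceil K(\mu_K-1)\rceil-1,\qquad\theta=J/K,\qquad\tau=2(W+K+J).$$
Then $\mu_K-1-1/K\le\theta<\mu_K-1$. Take $M=4\tau+1$ helpers of weight $W$ and the following $\tau$ selectors:

- $1-\Delta(d)$ of type $(d,2\tau)$ and $1+\Delta(d)$ of type $(d,2\tau+1)$, for each $d\in[W]$;
- $K$ of each of the types $(d^*,0)$ and $(W+1-d^*,0)$;
- $J$ of each of the types $(1,0)$ and $(W,0)$.

Let $Q=\binom M{2\tau}=\binom M{2\tau+1}$. The first group gives $2Q$ open coalitions at every deficit. It therefore contributes $2QW$ to $A(a)$, whatever the split. Since $I_{W+1-d}=I_d$ by (3),
$$A(a)-A=2K\bigl(I_{d^*}-1-\theta(1-k2^{1-k})\bigr).\tag{7}$$

By (3), the contributions of the last two groups to $H(a)-H$ cancel in pairs. The imbalances of the first group at deficit $d$ sum to $2Q(4\tau+3-m+\Delta(d))$. Since $\sum_d(2h_d(1/2)-1)=0$, we obtain
$$H(a)-H=4Q\,\xi(1/2).$$
Also $H>0$, because any selector is pivotal for the coalition consisting of one other selector. Thus a split is beneficial if and only if
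$$(A(a)-A)\,H>4AQ\,\xi(1/2).\tag{8}$$

If there is a clique, the split in Lemma 10(i) has $\xi=0$ and makes (7) positive, so it is beneficial.

Suppose there is none. We first show that (7) is nonpositive for $k<K$, using $I_{d^*}\le\mu_k$ and the assumption that $K$ is large.

- For $k\le2$, it is zero.
- For $3\le k\le\sqrt K$, we have $\mu_k\le K^{1/4}\le\theta/4\le\theta(1-k2^{1-k})$.
- For $\sqrt K<k<K$, we have $\mu_k\le(1-1/K)\mu_K$ and $k2^{1-k}\le1/K$. Hence $\theta-(\mu_k-1)\ge(\mu_K-1)/K\ge\theta k2^{1-k}$.

Finally, let $k\ge K$. Lemma 10(ii) gives $\xi(1/2)\ge2^{-W}$, and $A\ge Q\ge2^M/(M+1)$. So the right side of (8) is at least $2^{7\tau}/(4\tau+2)^2$. Since $H\le m2^m$ and $m=5\tau+1$, the left side is at most $2KWm2^m=O(\tau^32^{5\tau})$. As $\tau$ is large, (8) fails. □

## 7. Merging

The problem Beneficial-BI-Merge asks whether a given coalition strictly increases its total Banzhaf index by becoming a single player. Aziz et al. (2011) proved it NP-hard. The construction of Section 5 determines its complexity.

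**Corollary 12.** Beneficial-BI-Merge *is PP-complete, even for coalitions of two players.*

*Proof.* After clearing denominators, the question compares two sums of products of swing counts. These are #P functions, and comparing two #P functions is in PP (see Faliszewski & Hemaspaandra, 2009).

For hardness, take the PP-complete problem of deciding whether more than half of all assignments satisfy a formula $\psi(y)$. Apply the construction of Theorem 7 to $\neg\psi$ with $r=0$, so that $W=4$. Replace the manipulator by two players of weights $1$ and $3$. By the two-identity calculation in that proof, merging them is beneficial exactly when the gap of $\neg\psi$ is negative. □

## 8. Splitting into More Than Two Identities

We now return to bounds. For $k=2$, the next theorem gives the factor $2$ of Aziz et al. For $k=3,4,5$, it gives $6$, $12$ and $30$.

**Theorem 13.** *Let $k\ge2$ and $\Gamma_k=2^{k-1}\mu_k=k\binom{k-1}{\lfloor(k-1)/2\rfloor}$. Every split into $k$ identities satisfies*
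$$\frac{k2^{1-k}}{1+\mu_{n-1}}\,\beta_n\le B(a)\le\Gamma_k\beta_n.$$
*For each fixed $k$, the constant $\Gamma_k$ is optimal, and the worst loss factor is $\Theta(\sqrt n)$.*

*Proof.* By (2), $k2^{1-k}A\le A(a)\le\mu_kA$. Each swing of another player survives when the identities act together, so $H(a)\ge2^{1-k}H$. Lemmas 1 and 4, together with $\partial\mathcal P\le H$, give $H(a)\le2H+\mu_mA$. Hence
$$\frac{k2^{1-k}A}{(1+\mu_m)A+2H}\le B(a)\le\frac{\Gamma_kA}{\Gamma_kA+H},$$
which implies both inequalities.

For tightness of the loss, give the manipulator in Example 2 weight $km$ and split it equally. A coalition needs one identity if $X(S)\ge0$, and two otherwise. Lemma 1 gives $H(a)=k2^{m-k}\mu_m$, while $A(a)\le2^m\mu_k$. So $\beta_n=1$ and $B(a)=O(n^{-1/2})$.

For tightness of the gain, choose $r$ coprime to $k$ and a positive integer $t$, and put $U=t+1$. Take $r$ large players of weight $kU$ and $t$ small players of weight $1$. Let $W=rkU$ and $q=W+\lceil t/2\rceil$. Split $W$ into $k$ parts of weight $rU$.

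A small player can be pivotal only if the non-small players present have total weight exactly $W$. With $i$ large players and $j$ identities, this means $ik+jr=rk$, which forces $(i,j)=(r,0)$ or $(0,k)$. Thus the small players have exactly $2^t\mu_t$ swings in total, both before and after the split. The remaining players have at most $(r+k)2^{r+k+t}$ swings in either game. For fixed $r$, the ratio of the total numbers of swings in the two games therefore tends to $1$ as $t\to\infty$. Hence
$$B(a)/\beta_n=(1+o(1))\,2^{k-1}A(a)/A.$$

Suppose that $S\subseteq[m]$ contains $i$ large players, with $|i-r/2|\le r^{2/3}$. For large $r$ we then have $|d(S)/(rU)-k/2|<1/2$. So $S$ is open and needs $\lceil k/2\rceil$ or $\lfloor k/2\rfloor+1$ identities. In either case $I_{d(S)}=\mu_k$.

By Chebyshev's inequality, the proportion of such $S$ tends to $1$ as $r\to\infty$, independently of $t$. Since $A\le2^m$, choosing first $r$ and then $t$ large brings $B(a)/\beta_n$ arbitrarily close to $\Gamma_k$. □

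## 9. Conclusions

Tables 1 and 2 compare our results with those of Aziz et al. (2011) and Rey and Rothe (2014).

| Worst-case factor | Aziz et al. | This paper |
|---|---|---|
| Loss, two identities | between about $\sqrt{n/(2\pi)}$ and $n$ | exactly $1+\mu_{n-1}/2$ |
| Loss, fixed $k>2$ | left open | $\Theta(\sqrt n)$ |
| Gain, $k>2$ | left open | supremum $\Gamma_k$ |

Table 1: Effect of splitting on the Banzhaf index

| Problem | Earlier lower bound | This paper |
|---|---|---|
| Shapley–Shubik splitting, cap $\ge2$ | PP-hard | $\mathrm{NP}^{\mathrm{PP}}$-complete |
| Banzhaf splitting, cap $\ge2$ | NP-hard | $\mathrm{NP}^{\mathrm{PP}}$-complete |
| Probabilistic Banzhaf splitting, cap $\ge3$ | PP-hard | $\mathrm{NP}^{\mathrm{PP}}$-complete |
| Splitting for both indices, unary weights, no cap | left open | NP-complete |
| Banzhaf merging | NP-hard | PP-complete |

Table 2: Complexity of manipulation

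Choosing a beneficial split is thus harder than checking a given one, even with two identities, unless $\mathrm{PP}=\mathrm{NP}^{\mathrm{PP}}$. Two questions remain open here: whether the uncapped problems with binary weights belong to $\mathrm{NP}^{\mathrm{PP}}$, and how the worst Banzhaf loss behaves when $k$ grows with $n$.
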